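# A short proof of the van Dam–Omidi theorem on strongly walk-regular digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dam and Omidi showed that a strongly connected regular digraph with a nonreal eigenvalue that is strongly $\ell$-walk-regular for infinitely many $\ell$ is of one of three types. We give a one-page proof from the definitions, in which two remarks on absolute values replace their trigonometric case analysis. We then answer their questions separately: the third type does not occur, and a nondiagonalizable strongly connected regular digraph is strongly $\ell$-walk-regular for at most one $\ell$.

## 1. Introduction

Digraphs are finite and have no loops or multiple edges. Let $\Gamma$ be a digraph on $n$ vertices with adjacency matrix $A$, and let $J$ be the all-ones matrix. The digraph is *$k$-regular* if $AJ=JA=kJ$. For an integer $\ell\ge2$, it is *strongly $\ell$-walk-regular* if
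$$A^\ell=\lambda_\ell A+\mu_\ell(J-I-A)+\nu_\ell I$$
for some integers $\lambda_\ell,\mu_\ell,\nu_\ell$. Let $L$ be the set of all such $\ell$. The digraph is *strongly regular* if it is regular and $2\in L$. A *doubly regular tournament* is a strongly regular digraph with $A+A^{\top}=J-I$.

The main theorem of van Dam and Omidi [1, Theorem 7.2] is the following.

**Theorem 1.** *Let $\Gamma$ be a strongly connected $k$-regular digraph with at least one nonreal eigenvalue. If $L$ is infinite, then one of the following holds:*

*(i) $\Gamma$ is a doubly regular tournament;*

*(ii) for every $\ell\in L$, we have $\mu_\ell=\lambda_\ell$ or $\mu_\ell=\nu_\ell$;*

*(iii) $\Gamma$ has exactly four distinct eigenvalues $k$, $\rho e^{\pm i\varphi}$ and $\theta$, where $\theta$ is real and $0<|\theta|<\rho\le k$.*

### Previous work

The only proof of Theorem 1 that I know of is the one in [1]. It rests on a series of spectral criteria obtained from the Hoffman polynomial, and on the theory of strongly regular digraphs [2]. It derives a trigonometric equation for a fourth eigenvalue $\theta$ and then distinguishes five cases:

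- $\theta$ nonreal, with three subcases;
- $\theta=\rho$;
- $\theta=-\rho$, which is omitted as "similar, but a bit more technical";
- $\theta=0$;
- $\theta$ real with $0<|\theta|<\rho$, which uses a subsequence and a limit of cotangents.

There are also general finiteness theorems for trinomials with prescribed roots, such as those of Posner and Rumsey [3] and Bilu and Luca [4]. They lie much deeper and are not used here.

### What is new

Section 2 proves Theorem 1 in full. It uses no trigonometry and has no case distinction on $\theta$. Its only outside input, apart from basic linear algebra, is the Perron–Frobenius theorem.

The simplification comes from two changes. First, we apply a growth estimate to an arbitrary pair of eigenvalues, where [1] applies it only to conjugate pairs. Second, we never derive (ii). We assume that it fails for one exponent, and use that exponent to show that an eigenvalue other than $k$ is determined up to conjugation by its modulus. The underlying property of trinomials is classical; see [5] for its history. The final trace computation is standard for strongly regular digraphs [2], and is included to keep the proof self-contained.

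Sections 3 and 4 are supplements and are not needed for Theorem 1. Van Dam and Omidi end their paper by asking whether case (iii) can occur. It cannot, which gives an exact characterization.

**Theorem 2.** *Case (iii) of Theorem 1 never occurs. A strongly connected regular digraph with a nonreal eigenvalue has $L$ infinite if and only if it is a doubly regular tournament or $\mu_\ell\in\{\lambda_\ell,\nu_\ell\}$ for some $\ell\in L$.*

The other principal result of [1] is Proposition 6.3. It says that if $A$ is nondiagonalizable and has only real eigenvalues, then $L$ has at most two elements, and these are odd. The authors suggest that "two" might be replaced by "one". This is true, even when nonreal eigenvalues are allowed.

**Theorem 3.** *Let $\Gamma$ be a strongly connected regular digraph whose adjacency matrix is not diagonalizable. Then $|L|\le1$. If moreover all eigenvalues are real, then $L$ contains no even number.*

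## 2. Proof of Theorem 1

**Notation.** In all three theorems $A$ is not symmetric, so $0<k<n-1$. Write $\mathbb C^n=\mathbb C\mathbf 1\oplus W$, where $\mathbf 1$ is the all-ones vector and $W=\ker J$. Both summands are $A$-invariant. Let $B$ be the restriction of $A$ to $W$, and let $S$ be the set of eigenvalues of $B$.

By the Perron–Frobenius theorem, $k$ is a simple eigenvalue of $A$, and all eigenvalues have modulus at most $k$. Thus $S$ is the set of eigenvalues of $A$ other than $k$, and it is closed under conjugation.

For $\ell\in L$, put $a_\ell=\lambda_\ell-\mu_\ell$ and $b_\ell=\nu_\ell-\mu_\ell$. Restricting the defining equation to $W$ gives
$$B^\ell=a_\ell B+b_\ell I,\qquad\text{and hence}\qquad z^\ell=a_\ell z+b_\ell\quad\text{for all } z\in S. \tag{1}$$

**Step 1.** *If $x,y,z\in S$ and $x\neq y$, then $|z|\le\max(|x|,|y|)$.*

Write $z=sx+(1-s)y$ with $s\in\mathbb C$. By (1),
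$$z^\ell=sx^\ell+(1-s)y^\ell\qquad\text{for all }\ell\in L. \tag{2}$$
Hence $|z|\le(|s|+|1-s|)^{1/\ell}\max(|x|,|y|)$. Now let $\ell\to\infty$ in $L$.

From here on assume that (ii) fails. Fix $m\in L$ for which $a=a_m$ and $b=b_m$ are both nonzero. Then $0\notin S$, by (1).

**Step 2.** *Two elements of $S$ with the same modulus are equal or conjugate.*

For $z\in S$ we have
$$|z|^{2m}=|az+b|^2=a^2|z|^2+2ab\operatorname{Re}z+b^2 .$$
Since $ab\ne0$, the modulus of $z$ determines its real part.

**Step 3.** *Let $\alpha\in S$ be nonreal. If $S\neq\{\alpha,\bar\alpha\}$, then (iii) holds.*

Let $\theta\in S\setminus\{\alpha,\bar\alpha\}$. Step 1 with $\{x,y\}=\{\alpha,\bar\alpha\}$ gives $|\theta|\le|\alpha|$, and Step 2 makes the inequality strict. Two distinct such elements would contradict Step 1 with $z=\alpha$. So $\theta$ is unique, and in particular $\theta=\bar\theta$. As $0<|\theta|<|\alpha|\le k$, this is (iii).

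**Step 4.** *If $S=\{\alpha,\bar\alpha\}$, then (i) holds.*

By (1), the minimal polynomial of $B$ divides $f(X)=X^m-aX-b$. A multiple root $z$ of $f$ satisfies
$$0=zf'(z)-mf(z)=(m-1)az+mb,$$
so it is real. The minimal polynomial of $B$ is therefore $(X-\alpha)(X-\bar\alpha)$, which we write as $X^2+cX+q$.

The matrix $A^2+cA+qI$ vanishes on $W$ and preserves $\mathbb C\mathbf 1$, so it equals $\mu J$ for some $\mu$. Thus $\Gamma$ is strongly regular. The entries at a non-edge, at an edge and on the diagonal show in turn that $\mu$, $c$ and $q$ are integers. Every diagonal entry of $A^2$ equals $t=\mu-q$.

Both $\alpha$ and $\bar\alpha$ have multiplicity $(n-1)/2$, so $0=\operatorname{tr}A=k-c(n-1)/2$. Since $0<k<n-1$, this forces $c=1$ and $n=2k+1$. Then
$$(2k+1)\,t=\operatorname{tr}A^2=k^2+k(\alpha^2+\bar\alpha^2)=k(k+1-2q),$$
so $k$ divides $t$. But $t$ counts the outneighbours of a vertex that are also inneighbours, and $A$ is not symmetric, so $0\le t<k$. Hence $t=0$. Since $n=2k+1$, the digraph $\Gamma$ is a tournament, and (i) holds. This proves Theorem 1. ∎

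## 3. Excluding case (iii)

We use Skolem's $p$-adic method; see [6] for its history and [7] for an elementary treatment. All we need is the following form of Strassmann's classical bound. Write $v_p$ for the $p$-adic valuation on $\mathbb Q$, with $v_p(0)=\infty$. Put $(X)_j=X(X-1)\cdots(X-j+1)$, with $(X)_0=1$.

**Lemma 4.** *Let $p$ be a prime, and let $c_0,c_1,\dots$ be rational numbers, not all zero, with $v_p(c_j)\to\infty$. Let $d$ be the largest index at which $v_p(c_j)$ attains its minimum. Then $\sum_j c_j\,(t)_j=0$ for at most $d$ integers $t\ge0$.*

*Proof.* The sum is finite for each $t$, because $(t)_j=0$ for $j>t$. Suppose that $t_0,\dots,t_d$ are distinct zeros, and let $N=\max_i t_i\ge d$. The polynomial
$$F(X)=\sum_{j=0}^N\frac{c_j}{c_d}\,(X)_j$$
has coefficients in the ring $R=\{x\in\mathbb Q:v_p(x)\ge0\}$, and its reduction modulo $p$ is monic of degree $d$. But $F$ vanishes at every $t_i$. So it is divisible in $R[X]$ by the monic polynomial $\prod_i(X-t_i)$ of degree $d+1$. Reducing modulo $p$ gives a contradiction. ∎

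*Proof of Theorem 2.* Suppose that $L$ is infinite and $S=\{\alpha,\bar\alpha,\theta\}$, with $\alpha$ nonreal and $0<|\theta|<|\alpha|$. Then $\det A\neq0$. Choose an odd prime $p$ not dividing $\det A$. Since $A$ has finite order modulo $p$, we have $A^h=I+pC$ for some $h\ge1$ and some integer matrix $C$. Choose $r\ge2$ such that $r+ht\in L$ for infinitely many integers $t\ge0$.

Let $\psi$ be any linear form in the matrix entries that has integer coefficients and vanishes at $I$, $A$ and $J$. The binomial theorem gives
$$\psi(A^{r+ht})=\sum_j c_j\,(t)_j,\qquad c_j=\frac{p^j}{j!}\,\psi(A^rC^j).$$
Here $v_p(c_j)\ge j/2$, since $v_p(j!)\le j/(p-1)$. The left side vanishes for infinitely many $t$, so all $c_j$ are zero by Lemma 4. As $\psi$ was arbitrary, $A^{r+ht}$ lies in the span of $I,A,J$ for every $t\geq 0$. That is, $r+ht\in L$ for every $t\ge0$.

Write $\theta=s\alpha+(1-s)\bar\alpha$. Taking linear combinations of (2) for the exponents $r+ht$, we get
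$$\theta^rP(\theta^h)=s\,\alpha^rP(\alpha^h)+(1-s)\,\bar\alpha^rP(\bar\alpha^h)$$
for every polynomial $P$. The choice $P(X)=(X-\alpha^h)(X-\bar\alpha^h)$ gives $\theta^h\in\{\alpha^h,\bar\alpha^h\}$, contrary to $|\theta|<|\alpha|$. So (iii) does not occur, and the "only if" statement follows from Theorem 1.

The "if" statement was observed in [1]. For a strongly regular digraph, the span of $I,A,J$ is closed under multiplication, so $L$ contains every $\ell\ge2$. If $\mu_\ell=\lambda_\ell$, then $A^\ell$ is in the span of $I$ and $J$, so $t\ell\in L$ for all $t\ge1$. If $\mu_\ell=\nu_\ell$, then $A^\ell$ is in the span of $A$ and $J$, so $1+t(\ell-1)\in L$ for all $t\ge1$. ∎

**Example.** Let $T$ be the adjacency matrix of a doubly regular tournament on $v\ge3$ vertices. The last example of [1] is the digraph with adjacency matrix $J_{3v}-I-T\otimes J_3$. Van Dam and Omidi show that $3\in L$ and suspect that $L=\{3\}$. Lemma 4 confirms this.

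The set $S$ contains $-1$ and $\alpha=3\omega-1$, where $-\omega=-(1+\sqrt{-v})/2$ is an eigenvalue of $T$. Since $\omega$ is a quadratic algebraic integer, the numbers $U_j=(\omega^j-\bar\omega^j)/(\omega-\bar\omega)$ are integers, and $U_1=U_2=1$. For $\ell\in L$, equation (1) shows that
$$a_\ell=\frac{\alpha^\ell-(-1)^\ell}{\alpha+1}=(-1)^{\ell-1}\sum_{j\ge1}\binom{\ell}{j}(-3\omega)^{j-1}.$$
This number is real, so taking imaginary parts gives
$$\sum_{j\ge2}c_j\,(\ell)_j=0,\qquad c_j=\frac{(-3)^{j-2}\,U_{j-1}}{j!}.$$
We have $c_2=1/2$ and $c_3=-1/2$. For $j\ge4$, the bound $v_3(j!)\le(j-1)/2$ gives $v_3(c_j)\ge(j-3)/2>0$. By Lemma 4 with $p=3$, the equation has at most three solutions $\ell\ge0$. These are $0$, $1$ and $3$, so $L=\{3\}$.

## 4. Nondiagonalizable digraphs

*Proof of Theorem 3.* We use the notation of Section 2 and may assume that $L\ne\emptyset$. Since $B$ is not diagonalizable, its minimal polynomial has a multiple root $\theta$.

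There is an element $\eta\in S\setminus\{\theta\}$. Otherwise $\operatorname{tr}A=0$ would give $\theta=-k/(n-1)$, a rational algebraic integer strictly between $-1$ and $0$.

For each $\ell\in L$, equation (1) shows that $\theta$ is a multiple root of $X^\ell-a_\ell X-b_\ell$. Hence $a_\ell=\ell\theta^{\ell-1}$. Subtracting (1) for $\theta$ from (1) for $\eta$ gives, as in [1, Lemma 5.8],
$$\eta^\ell=\theta^\ell+\ell\theta^{\ell-1}(\eta-\theta).$$
In particular $\theta\ne0$, since otherwise $\eta=0=\theta$. Put $w=\eta/\theta-1\neq0$. Then
$$(1+w)^\ell=1+\ell w\qquad\text{for all }\ell\in L. \tag{3}$$
This implies $w\neq-1$. Note that (3) also holds for $\ell=0$ and $\ell=1$. Taking squared moduli, we see that the real function
$$g(x)=|1+w|^{2x}-\bigl(1+2x\operatorname{Re}w+x^2|w|^2\bigr)$$
vanishes on $L\cup\{0,1\}$.

If $|1+w|=1$, then $g$ is a polynomial of degree two. Otherwise $g'''$ has no real zero. In either case $g$ has at most three real zeros, by Rolle's theorem. Therefore $|L|\le1$.

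Finally, if $w$ is real and $\ell$ is even, then strict convexity of $x\mapsto x^\ell$ gives $(1+w)^\ell>1+\ell w$. So $\ell\notin L$ by (3). ∎

The bound is sharp: [1, Section 6.2] gives nondiagonalizable strongly $3$-walk-regular digraphs on 18 vertices.
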